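\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[lem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\aff{\operatorname{aff}}
\newcommand\vol{\operatorname{vol}}

\begin{document}

\begin{center}
{\Large Magic and Magilatin Labellings by Finite Differences}\\[12pt]
Claude. Autonomous unpublished manuscript\\[18pt]
\end{center}

{\small\noindent{\sc Abstract.}
A labelling of a set system by positive integers with equal sums on all the
sets is \emph{magic} if no label is repeated, and \emph{magilatin} if no label
is repeated inside a set. Beck and Zaslavsky proved that such labellings,
counted by their common sum or by a bound on the labels, are enumerated by
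quasipolynomials that obey a reciprocity law. We give a short proof from first
principles. It rests on two facts: $r+1$ linear forms on an $r$-dimensional
space are dependent, and a sequence with a vanishing iterated difference is a
polynomial. No Ehrhart theory is assumed, and there are no triangulations,
generating functions, or Euler characteristics.\par}

\section{Magic with fewer props}\label{intro}

We present a short way to see why the number of magic squares is a
quasipolynomial, and what that quasipolynomial counts at zero and at negative
integers.

Take the points $[d]:=\{1,\dots,d\}$ and a family of subsets, called
\emph{lines}. For a magic square the points are the cells and the lines are the
rows, the columns, and the two diagonals. We put positive integers on the points
so that all lines have one and the same sum. The labelling is \emph{magic} if
all labels differ and \emph{magilatin} if collinear labels differ. To get a
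finite number one either keeps the labels below $t$ (the \emph{cubical} count)
or makes the line sum equal to $t$ (the \emph{affine} count). The answer is a
\emph{quasipolynomial} in $t$: a function on $\Z$ that is a polynomial on each
residue class modulo some positive integer.

When labels may repeat, results of this kind go back to Ehrhart \cite{Ehr} and
Stanley \cite{Smagic}. Distinct labels were treated by Beck and Zaslavsky
\cite{BZ}. Their main theorem \cite[Theorem 3.1]{BZ} concerns the integer points
with distinct entries in the dilates of a rational polytope. It gives
quasipolynomiality, a reciprocity law, the leading term, and the constant term.
They deduce it from their theory of inside-out polytopes \cite{IOP}, which
applies the theorems of Ehrhart \cite{Ehr} and Macdonald \cite{Mac} to one
region at a time. Adding up the regions is easy, and we do it as they do. The
difficulty is all in the Ehrhart--Macdonald theorem, so that is the part we
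simplify.

The usual proofs of that theorem treat simplices first and then assemble a
triangulation by means of its M\"obius function \cite{Beck,Sam}. The simplest
proof we know, by Beck and Sottile \cite{BS}, replaces the M\"obius function by
a generic shift. It still triangulates a cone, tiles each piece by
parallelepipeds, compares rational generating functions, and converts the result
into a statement about negative arguments. Sam and Woods \cite{SW} avoid
generating functions by a decomposition into pyramids, justified with Euler
characteristics. Other proofs use iterated residues or constant terms
\cite{Srec,BD,XXZ}.

We work with the defining inequalities alone. Give weight $1$ to the cone over a
polytope $Q$ and weight $(-1)^{\dim Q}$ to the interior of the opposite cone.
Linear dependence among the inequalities shows that this weight is a finite sum
of periodic functions (Lemma \ref{L:periodic}). Differencing away the periods
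shows that the total weight at height $t$ is a quasipolynomial on all of $\Z$
(Lemma \ref{L:heights}). Its values at $t>0$, $t=0$, and $t<0$ give the count,
the constant term, and reciprocity together.

The ingredients have a history. The relations \eqref{E:relations}, and their use
to lower the degree of a product of step functions, are a half-open version of
those of Varchenko and Gel'fand \cite{VG}; see also \cite{DB}. Calculating
modulo cones that contain a line is standard \cite{Law,BV}, and in that language
the conclusion of Lemma \ref{L:periodic} is a known consequence of the
Brianchon--Gram relation. Difference equations were used to count lattice points
by Dahmen and Micchelli \cite{DM} and by De Concini, Procesi, and Vergne
\cite{DPV}. Closest in aim is Sam \cite{Sam}, who also joins the closed and open
counts into one function on $\Z$ and proves a recurrence for it, first for
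simplices. What is new, as far as we know, is the proof obtained by combining
the two lemmas, which treats every polytope directly.

Sections \ref{trick} and \ref{distinct} contain the whole proof of the main
theorem. The rest of the paper specializes it to labellings and adds a bound on
the period.

\section{Two lemmas do the trick}\label{trick}

Let $V$ be a rational linear subspace of $\R^{d+1}$ of dimension $r\ge1$, and let
$\Lambda:=V\cap\Z^{d+1}$. The \emph{height} of a point is its last coordinate. A
function on $\Lambda$ is \emph{periodic} if it is invariant under translation by
some nonzero vector of $\Lambda$. One such vector is enough, and different
functions may use different vectors.

\begin{lem}\label{L:periodic}
Let $\ell_1,\dots,\ell_m$ be rational linear forms that are all positive at some
common point of $V$. For $z\in\Lambda$ put $H_i(z):=1$ if $\ell_i(z)\ge0$ and
$H_i(z):=0$ otherwise. Then, for every $S\subseteq[m]$,
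\[
F_S:=\prod_{i\in S}H_i-(-1)^r\prod_{i\in S}(1-H_i)
\]
is a finite sum of periodic functions.
\end{lem}

\begin{proof}
Fewer than $r$ rational forms vanish together at some nonzero vector of
$\Lambda$, so a product of fewer than $r$ of the $H_i$ is periodic. If
$|S|\le r$, then $F_S$ expands into a linear combination of such products,
because when $|S|=r$ the two terms of degree $r$ cancel.

For $|S|>r$ we use induction on $|S|$. There is a nontrivial relation
$\sum_{i\in S}c_i\ell_i=0$ on $V$. Its coefficients take both signs, since the
forms are positive at a common point. Let $A:=\{i\in S:c_i\ge0\}$ and
$B:=\{i\in S:c_i<0\}$. Then
\begin{equation}\label{E:relations}
\prod_{i\in A}H_i\prod_{j\in B}(1-H_j)=0
\qquad\text{and}\qquad
\prod_{i\in A}(1-H_i)\prod_{j\in B}H_j=0,
\end{equation}
because $\sum c_i\ell_i$ would be positive wherever the first product was
nonzero, and negative wherever the second was. Expand the products over $B$,
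writing $H_j=1-(1-H_j)$ in the second:
\[
\sum_{T\subseteq B}(-1)^{|T|}\prod_{i\in A\cup T}H_i=0
=\sum_{T\subseteq B}(-1)^{|T|}\prod_{i\in A\cup T}(1-H_i).
\]
Hence $\sum_{T\subseteq B}(-1)^{|T|}F_{A\cup T}=0$. The term with $T=B$ is
$\pm F_S$, and the induction hypothesis applies to all the others.
\end{proof}

\begin{lem}\label{L:heights}
Suppose that $F$ is a finite sum of periodic functions on $\Lambda$ and that $F$
is nonzero at only finitely many points of each height. Then the sum $f(t)$ of
the values of $F$ at height $t$ is a quasipolynomial on all of $\Z$.
\end{lem}

\begin{proof}
For $v\in\Lambda$ let $\nabla_vG(z):=G(z)-G(z-v)$. These operators commute, and
they preserve the property of having finite support at each height. Taking one
period from each summand of $F$, we get nonzero vectors
$v_1,\dots,v_k\in\Lambda$ with
\begin{equation}\label{E:killed}
\nabla_{v_1}\cdots\nabla_{v_k}F=0.
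\end{equation}

Any factor whose vector has height $0$ can be omitted. Indeed, suppose $v_1$ has
height $0$. Then $G:=\nabla_{v_2}\cdots\nabla_{v_k}F$ is constant on each set
$z+\Z v_1$. This set is infinite and lies at a single height, so $G=0$.

A function killed by $\nabla_v$ is killed by $\nabla_{av}$ for every integer $a$.
We may therefore replace the remaining vectors, one at a time, by multiples that
all have the same height $p>0$. Summing \eqref{E:killed} over the points of
height $t$ now gives $\nabla_p^kf(t)=0$ for every $t\in\Z$, where
$\nabla_pf(t):=f(t)-f(t-p)$ and $k$ is the number of remaining factors. Thus $f$
is a polynomial on each residue class modulo $p$.
\end{proof}

To apply the lemmas we need only the usual description of the relative interior
$Q^\circ$ of a polytope $Q$.
\begin{itemize}
\item[$(*)$] If $Q$ is defined in an affine space $s$ by finitely many weak
linear inequalities that all hold strictly at some point, then $Q$ spans $s$,
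and $Q^\circ$ is the set of strict solutions and is dense in $Q$.
\end{itemize}
Every nonempty rational polytope has such a description, with rational
coefficients, in its affine span: discard the inequalities that are equalities
throughout $Q$, and average points at which the others are strict.

\begin{prop}[Ehrhart, Macdonald]\label{P:EM}
For a nonempty rational polytope $Q\subseteq\R^d$, the function
\[
E_Q(t):=\begin{cases}
\#(tQ\cap\Z^d)&\text{if }t>0,\\
1&\text{if }t=0,\\
(-1)^{\dim Q}\,\#(|t|Q^\circ\cap\Z^d)&\text{if }t<0
\end{cases}
\]
is a quasipolynomial on $\Z$.
\end{prop}

\begin{proof}
Let $V$ be the linear span of $Q\times\{1\}$, so $r=\dim Q+1$. Describe $Q$ as
in $(*)$ by inequalities $a_i\cdot x\le b_i$ for $i<m$, and put
$\ell_i(x,t):=b_it-a_i\cdot x$ and $\ell_m(x,t):=t$. All these forms are positive
at $(q,1)$ for $q\in Q^\circ$.

At a point $(x,t)\in V$ the forms are all nonnegative exactly when $t\ge0$ and
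$x\in tQ$. (For $t=0$, a solution $x\ne0$ would put the ray $q+\R_{\ge0}x$ inside
$Q$.) They are all negative exactly when $t<0$ and $-x\in|t|Q^\circ$. So
$F_{[m]}$ has finite support at each height and, as $-(-1)^r=(-1)^{\dim Q}$, its
sum at height $t$ is $E_Q(t)$. Apply Lemmas \ref{L:periodic} and
\ref{L:heights}.
\end{proof}

\begin{exam}[The unit square]
Here $r=3$, and the forms $x$, $t-x$, $y$, $t-y$ suffice. The dependence
$\ell_1+\ell_2=\ell_3+\ell_4$ gives, through \eqref{E:relations},
\[
F_{[4]}=(H_1+H_2-1)(H_3+H_4-1).
\]
The right side has degree $2$, so each of its terms is periodic. Its sum at
height $t$ is $(t+1)^2$, whatever the sign of $t$.
\end{exam}

\section{Magic labellings, one ordering at a time}\label{magic}

\subsection{Distinct entries}\label{distinct}

We use the vocabulary of \cite{BZ}. A point $x\in\R^d$ \emph{realizes} a
permutation $\sigma$ of $[d]$ if $x_{\sigma1}<\dots<x_{\sigma d}$, and it is
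\emph{compatible} with $\sigma$ if the weak inequalities hold. A permutation is
\emph{realizable} in a set if some point of the set realizes it.

Let $P\subseteq\R^d$ be a rational polytope and $s:=\aff P$. The integers $t$ for
which $ts$ meets $\Z^d$ form a group $p(s)\Z$, with $p(s)\ge1$. Volume in $s$ is
normalized so that the lattice $\Lambda_0$ of integer vectors parallel to $s$
has a fundamental domain of volume $1$. For $t=1,2,\dots$ let
\begin{itemize}
\item[] $E^\circ(t):=$ the number of points of $tP^\circ\cap\Z^d$ with no two
entries equal,
\item[] $E(t):=$ the number of pairs $(x,\sigma)$ in which $x\in tP\cap\Z^d$ and
$\sigma$ is compatible with $x$ and realizable in $P$.
\end{itemize}

\begin{thm}[Beck and Zaslavsky]\label{T:main}
Suppose that $P$ lies in no hyperplane $x_i=x_j$ with $i\ne j$. Then $E^\circ$
and $E$ extend to quasipolynomials, and
\begin{enumerate}
\item[(a)] $(-1)^{\dim s}E^\circ(-t)=E(t)$;
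\item[(b)] $E(0)$ is the number of permutations realizable in $P$;
\item[(c)] on the multiples of $p(s)$ both have leading term
$(\vol P)\,t^{\dim s}$, and elsewhere both vanish.
\end{enumerate}
The same permutations are realizable in $P$ as in $P^\circ$.
\end{thm}

\begin{proof}
The last statement holds because realizing $\sigma$ is an open condition and
$P^\circ$ is dense in $P$. For each realizable $\sigma$ let $P_\sigma$ be the
polytope of points of $P$ compatible with $\sigma$. By $(*)$ it spans $s$, and
$P_\sigma^\circ$ consists of the points of $P^\circ$ that realize $\sigma$. A
point with distinct entries realizes exactly one permutation, and any other
point realizes none. Therefore
\[
\sum_{\sigma\text{ realizable}}E_{P_\sigma}(t)=\begin{cases}
E(t)&\text{if }t>0,\\
\text{the number of realizable permutations}&\text{if }t=0,\\
(-1)^{\dim s}E^\circ(-t)&\text{if }t<0.
\end{cases}
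\]
The left side is a quasipolynomial on $\Z$ by Proposition \ref{P:EM}. This
proves everything but (c).

If $p(s)\nmid t$, there are no integer points in $ts$ to count. If $p(s)\mid t$,
then $s\cap t^{-1}\Z^d$ is a translate of $t^{-1}\Lambda_0$, so
$t^{-\dim s}E^\circ(t)$ is a Riemann sum for the volume of $P^\circ$ with
finitely many proper hyperplane sections removed. It tends to $\vol P$ as
$t\to\infty$ through these values. This gives the leading term of $E^\circ$, and
(a) gives that of $E$.
\end{proof}

This is \cite[Theorem 3.1]{BZ}, with the leading term read as in
\cite[Corollary 2.3]{BZ}. The hypothesis there is that $P$ is transverse to the
hyperplanes $x_i=x_j$. Ours is one half of the definition of transversality, and
the other half is not needed. If $P$ does lie in a hyperplane $x_i=x_j$, then
both counts are identically zero.

\subsection{Bounding the labels}\label{cubical}

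For the cubical count, $s$ is a rational linear subspace, such as the one on
which all line sums agree.

\begin{cor}[{cf.\ \cite[Theorem 3.4]{BZ}}]\label{C:cubical}
Suppose that $P:=s\cap[0,1]^d$ lies in no hyperplane $x_i=0$ or $x_i=x_j$. Then
Theorem \ref{T:main} applies with $\aff P=s$ and $p(s)=1$, and $E^\circ(t)$
counts the points of $s$ with distinct entries from $\{1,\dots,t-1\}$. If $s$
contains $\one:=(1,\dots,1)$, then realizability in $P$ and in $s$ are
equivalent.
\end{cor}

\begin{proof}
For each $i$ choose a point of $P$ with $x_i>0$. Half their average lies in
$s\cap(0,1)^d$, so by $(*)$ we have $\aff P=s$ and $P^\circ=s\cap(0,1)^d$. If
$\one\in s$ and $x\in s$ realizes $\sigma$, then so does
$\frac12\one+\varepsilon x$, which lies in $P$ for small $\varepsilon>0$.
\end{proof}

The condition $\one\in s$ holds whenever the lines have equal size. The
statement in \cite{BZ} uses realizability in $s$ without this condition, but in
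that generality $s$ has to be replaced by $P$. For instance, both permutations
are realizable in the line $x_1=2x_2$ of $\R^2$, while
$E^\circ(t)=\lfloor(t-1)/2\rfloor$ gives $E(0)=1$.

\subsection{Prescribing the sum}\label{affine}

For the affine count, $s$ is given by $f_1(x)=\dots=f_k(x)=1$, where the $f_i$
are the line sums or any other rational linear forms.

\begin{cor}[{cf.\ \cite[Theorem 3.14]{BZ}}]\label{C:affine}
Suppose that $P:=s\cap\R^d_{\ge0}$ is bounded and lies in no hyperplane $x_i=0$
or $x_i=x_j$. Then Theorem \ref{T:main} applies with $\aff P=s$, and
$E^\circ(t)$ counts the solutions of $f_1(x)=\dots=f_k(x)=t$ in distinct
positive integers.
\end{cor}

\begin{proof}
Averaging as before gives a point of $s\cap\R^d_{>0}$. By $(*)$ we have
$\aff P=s$ and $P^\circ=s\cap\R^d_{>0}$.
\end{proof}

\begin{exam}[Squares]\label{X:squares}
For $n\times n$ magic, semimagic, or pandiagonal squares, the cubical polytope
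contains $\frac12\one$, and the affine polytope is bounded and contains
$\frac1n\one$. So for each $n$ either there are no such squares or both
corollaries apply. In all cases the number of squares is a quasipolynomial in
the bound on the entries, and also in the magic sum.
\end{exam}

\section{The same trick in Latin}\label{latin}

Let $\Gamma$ be a simple graph on $[d]$. We now ask for $x_i\ne x_j$ only when
$ij$ is an edge. For magilatin labellings the edges are the collinear pairs. A
point $x$ \emph{realizes} an orientation of $\Gamma$ if $x_i<x_j$ for every arc
$i\to j$, and is \emph{compatible} with it if $x_i\le x_j$ for every such arc. A
realizable orientation is necessarily acyclic.

\begin{thm}[{cf.\ \cite[Theorems 4.1 and 4.7]{BZ}}]\label{T:latin}
Theorem \ref{T:main} and Corollaries \ref{C:cubical} and \ref{C:affine} remain
true when permutations are replaced by acyclic orientations of $\Gamma$, and the
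equalities $x_i=x_j$ are excluded, in the hypotheses and in the counts, only for
edges $ij$.
\end{thm}

\begin{proof}
A point with $x_i\ne x_j$ on all edges realizes exactly one orientation, and any
other point realizes none. Realization is given by strict inequalities between
coordinates, and compatibility by the corresponding weak ones. The proofs in
Section \ref{magic} use no other property of permutations.
\end{proof}

In particular, the argument of Example \ref{X:squares} shows that both counts of
$n\times n$ magilatin squares are quasipolynomials. The cubical count of
magilatin rectangles is covered too, since $s$ may impose one common sum on the
rows and another on the columns.

\begin{exam}[Order two, by the sum]
A $2\times2$ square with row and column sums $t$ has rows $(a,t-a)$ and
$(t-a,a)$. Two orientations are realizable, and each is compatible with
$\lfloor t/2\rfloor+1$ nonnegative squares. Thus $E(t)=2\lfloor t/2\rfloor+2$,
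and the number of magilatin squares is $-E(-t)=2\lceil t/2\rceil-2$, in
agreement with \cite[Example 4.9]{BZ}.
\end{exam}

\section{Periods and further exclusions}\label{periods}

The main theorem makes no claim about the period, but for computation one wants
the classical bound. It too can be had by differencing.

\begin{prop}[Ehrhart]\label{P:period}
If $p$ is a positive integer and $pQ$ has integer vertices, then $E_Q$ is a
polynomial on each residue class modulo $p$.
\end{prop}

\begin{proof}
Keep the notation of the proof of Proposition \ref{P:EM}. Let $w_1,\dots,w_N$ be
the vectors $(pu,p)$, where $u$ is a vertex of $Q$, and write
$w_J:=\sum_{j\in J}w_j$. They generate a cone $C$ whose indicator function on
$\Lambda$ is $H:=H_1\cdots H_m$. We claim that
\[
\sum_{J\subseteq[N]}(-1)^{|J|}H(z-w_J)=0
\]
for all $z\in\Lambda$ of sufficiently large height $t$.

If $z\notin C$, every term is zero. Otherwise $z=\sum\lambda_jw_j$ with all
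$\lambda_j\ge0$, and we fix $j$ with $\lambda_j\ge t/(pN)$. Once $t$ exceeds a
bound independent of $z$, each $i$ satisfies either $\ell_i(w_j)=0$ or
$\ell_i(z)\ge\lambda_j\ell_i(w_j)\ge\ell_i(w_{[N]})$. In both cases
$H_i(z-w_J)$ does not depend on whether $j\in J$. The terms therefore cancel in
pairs, which proves the claim.

Summing over height $t$ gives $\nabla_p^NE_Q(t)=0$ for large $t$. The left side
is a quasipolynomial, so it vanishes for all $t$.
\end{proof}

Hence the periods in Theorems \ref{T:main} and \ref{T:latin} divide any common
denominator of the vertices of the polytopes $P_\sigma$.

Finally, the excluded hyperplanes need not have the form $x_i=x_j$. Given
finitely many rational affine hyperplanes, none containing $P$, let $\sigma$ be
a choice of one side of each. The proof of Theorem \ref{T:main} is unchanged. It
then yields the general reciprocity theorem for inside-out polytopes
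\cite[Theorem 4.1 and Corollary 4.3]{IOP}, which covers the exclusions
$x_i+x_j\ne t$ proposed in \cite[Section 5]{BZ}.

\end{document}
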